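\documentclass[11pt]{article}
\usepackage[margin=.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\BSSC}{\textnormal{BSS}$_{\mathsf C}$}

\title{Generic Dynamical Systems on Closed Manifolds\\ Are Not Robustly Turing-Universal}
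\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cotler and Rezchikov proved that an Axiom A diffeomorphism cannot robustly simulate a universal Turing machine, and conjectured the same for a $C^\infty$-generic diffeomorphism. We prove their conjecture on every closed manifold, in every regularity class, with no additional assumption on the decoder or the slowdown. For diffeomorphisms of manifolds with boundary we prove it for all simulations whose slowdown is less than exponential. The theorem is sharp in two respects. First, `generic' cannot be replaced by `open and dense': efficient universal systems are dense in an open set of diffeomorphisms of the torus. Second, the conjecture becomes false if the encoder and decoder may use one non-computable real constant. Even with arbitrary real constants, however, it remains true on closed manifolds for linear-time decoders with bounded slowdown.
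\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation and overview}

A smooth map of a compact manifold can be designed to run a universal Turing machine \cite{Moo91,CMPP21}. The known designs are delicate, and it has long been expected that a typical map has no such ability \cite{Moo98}. To prove a statement of this kind, one must rule out every reasonable way of reading a computation from the dynamics, and so one must first say which ways are reasonable. Cotler and Rezchikov \cite{CR24} proposed the following answer.

\begin{definition}[informal; see Section \ref{sec:defs}]
A \textbf{computational dynamical system} (\textbf{CDS}) $(f,\E,\D,\tau,\T)$ consists of a map $f:M\to M$, a Turing machine $\T$, and three programs over the reals with computable constants. The encoder $\E$ turns a configuration $s$ of $\T$ into a point of $M$. The decoder $\D$ recognizes a set $C_s\subset M$ of points that represent $s$. The slowdown $\tau$ says how many iterates of $f$ make one step of $\T$, so that $f^{\tau(x)}(x)\in C_{\T(s)}$ for $x\in C_s$. The CDS is \textbf{robust} if each $C_s$ is the closure of an open set containing $\E(s)$.
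\end{definition}

A map is \emph{robustly Turing-universal} if it belongs to a robust CDS for a universal machine. Cotler and Rezchikov constructed such a map on the disk. They also proved that Axiom A diffeomorphisms are never robustly Turing-universal, and neither are maps preserving a finite measure of full support. These classes omit open sets of diffeomorphisms, such as the Newhouse domains, where a generic system has infinitely many attractors. They conjectured that non-universality is nevertheless generic.

\begin{conjecture}[\cite{CR24}]\label{conj}
On a compact manifold, with or without boundary, a $C^\infty$-generic diffeomorphism is not robustly Turing-universal.
\end{conjecture}

They verified this when the slowdown is constant and the decoder is `hierarchically shrinking', which means that the sets $C_s$ are arranged along a Cantor set according to the contents of the tape. For the general case they suggested an approach through the Palis conjectures.

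Our approach needs no description of generic dynamics. There are only countably many triples $(\D,\tau,\T)$, so by Baire's theorem it suffices to break one simulation at a time. The difficulty is that $\tau$ may be unbounded, and the effect of a $C^\infty$-small perturbation on a long orbit is usually impossible to control. We therefore perturb by conjugation, whose effect on every iterate is known exactly.

\subsection{Our results}

A property is \emph{generic} if it holds on a countable intersection of open dense sets. All manifolds are smooth, compact and of positive dimension. We write $\Diff^0(M)$ for the space of homeomorphisms, and $t(n)$ for the running time of the encoder and decoder on configurations of length $n$.

\subsubsection{Universality: obstruction and existence}

\begin{maintheorem}\label{thm:A}
Let $M$ be a closed manifold and $0\le r\le\infty$. A generic $f\in\Diff^r(M)$ belongs to no robust CDS for any machine that has an infinite orbit. In particular, it is not robustly Turing-universal, for any $t$ and $\tau$.

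The same holds for a generic $f\in C^r(M,M)$, and in this case $M$ may have boundary.
\end{maintheorem}

This proves Conjecture \ref{conj} for all closed manifolds. The exceptional set is meagre, but it need not be nowhere dense.

\begin{maintheorem}\label{thm:B}
There is a nonempty open subset of $\Diff^\infty(\TT^2)$ in which the robustly Turing-universal diffeomorphisms are dense. The simulations can be taken to have $t(n)=O(n)$ and $\tau(x)=O(|\D(x)|)$.
\end{maintheorem}

\subsubsection{Complexity bounds}

A diffeomorphism of a manifold with boundary must preserve the boundary, and this constraint protects some computations against all small perturbations (Example \ref{ex:plus}). Thus the first assertion of Theorem \ref{thm:A} is false in that setting. A different argument shows that a generic system can at best be universal with exponential slowdown.

\begin{maintheorem}\label{thm:C}
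Let $M$ have nonempty boundary and let $1\le r\le\infty$. For a generic $f\in\Diff^r(M)$, any robustly Turing-universal CDS $(f,\E,\D,\tau,\T)$ would have both of the following properties.
\begin{enumerate}
\item The closure of $\bigcup_s C_s$ meets $\partial M$.
\item There is $c>0$ such that $\sup\{\tau(x):|\D(x)|=n\}\ge c\,2^n$ for all large $n$.
\end{enumerate}
\end{maintheorem}

So on manifolds with boundary, Conjecture \ref{conj} holds for every decoder when the slowdown is polynomial, or indeed $o(2^n)$. We do not know whether a simulation with both of the listed properties can occur. This is the only case of the conjecture that we leave open.

The proof of Theorem \ref{thm:A} uses the computability of the constants in $\D$ only to know that there are countably many decoders. It is natural to ask what happens if the constants are arbitrary real numbers, which may then be fitted to $f$. The answer depends on the running time.

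\begin{maintheorem}\label{thm:D}
Allow the programs in a CDS to use finitely many arbitrary real constants.
\begin{enumerate}
\item[(a)] Let $M$ be a closed manifold with bounded Lipschitz charts, and let $1\le r\le\infty$. A generic $f\in\Diff^r(M)$ belongs to no robustly Turing-universal CDS with $t(n)=O(n)$ and bounded $\tau$.
\item[(b)] There is a nonempty open subset of $\Diff^\infty(\TT^2)$ in which a generic $f$ belongs to a robustly Turing-universal CDS with $\tau=1$, one real constant, and some time bound $t(n)$.
\end{enumerate}
\end{maintheorem}

Part (a) covers the regime $t(n)=O(n)$, $\tau=1$ of the universal example in \cite{CR24}. Part (b) shows that one can drop neither the time bound in (a) nor the computability of the constants in Theorem \ref{thm:A}.

\section{Related work}

\paragraph{Typical systems.}
The closest earlier result is the special case of Conjecture \ref{conj} proved in \cite{CR24}. Its proof uses the nested structure of the decoder to produce uncountably many periodic points of one period, contradicting the Kupka--Smale theorem. Theorems \ref{thm:A} and \ref{thm:C} need no such structure. Being generic statements, they complement the Axiom A theorem of \cite{CR24}, which applies to every member of its class. In a different model, Rojas and Yampolsky \cite{RY26} recently showed that the languages read from the kneading sequence of almost every logistic map are decidable in polynomial time relative to the parameter, while some parameters are Turing complete. Their model observes the critical orbit through a fixed partition.

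\paragraph{Robustness to noise.}
Uniform noise limits the computational power of a system on a compact space \cite{AB01,BGH13}, and it leaves only finitely many attractors \cite{Ara00}. The reason is that noisy orbits fill balls of a definite size. We use the same packing principle. Here, however, one deterministic perturbation must be used for all $\tau(x)$ iterates of a step, so the balls have to be produced in another way.

\paragraph{Constructions.}
The construction behind Theorem \ref{thm:B} combines Moore's piecewise affine maps \cite{Moo91}, their extension to the disk as in \cite{CMPP21,CR24}, and Bennett's idea of recording the history of a computation \cite{Ben73}. We transplant it using theorems of Turaev \cite{Tur15} and of Berger, Gourmelon and Helfter \cite{BeGH}.

\paragraph{Real constants.}
It is well known that a real constant can serve as an oracle, and this is why \cite{CR24}, following \cite{Bra05}, requires computable constants. Theorem \ref{thm:D}(b) combines this fact with Newhouse's sinks and with the example of an unconstrained decoder in \cite{CR24}. For part (a) we count the behaviors of a program with real parameters by counting sign patterns, as in \cite{GJ95}. We then use a discretization and a union bound in the spirit of \cite{KaH01}.

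\section{Preliminaries}

\subsection{Definitions for CDSs}\label{sec:defs}

We follow the conventions of \cite{CR24}. A Turing machine is regarded as a map $\T:S\to S$ on its finite configurations, and halting configurations are fixed points. The tape alphabet $\Gamma$ contains $0$ and $1$. At each step the machine writes a non-blank symbol, so the length $|s|$ never decreases. We work with one tape; the obstructions apply without change to several tapes. A \emph{cycle} is a periodic orbit of $\T$.

A machine $\T$ is \emph{universal} if it simulates every Turing machine $\T_1:S_1\to S_1$. What we need from this definition is a partial surjection $\D_1:S\rightharpoonup S_1$ with finite fibers, and a function $\tau_1\ge0$, such that
\[
\D_1\big(\T^{\tau_1(s)}(s)\big)=\T_1(\D_1(s))
\]
on the domain of $\D_1$. As observed in \cite{CR24}, the fibers are finite because the decoder must read its input in a time bounded in terms of its output.

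\begin{lemma}\label{lem:univ}
Let $\T$ be universal.
\begin{enumerate}
\item[(a)] $\T$ has an infinite orbit.
\item[(b)] For each $\ell\ge1$ there is $n_0$ such that, for all $n\ge n_0$, the configurations of length $n$ contain at least $2^{n-n_0}$ distinct cycles of period greater than $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), simulate a machine that moves right forever. The simulating orbit decodes to infinitely many different configurations.

For (b), simulate a machine that runs cyclically through $\ell+1$ states without moving or changing the tape. The preimage of this cycle under $\D_1$ is a nonempty finite set which is mapped into itself by $\T^{\tau_1}$, and on which $\tau_1\ge1$. It contains a periodic orbit of $\T^{\tau_1}$ with at least $\ell+1$ points, and this orbit lies in a cycle of $\T$. Along that cycle the length has a constant value $n_0$, so the head never scans a blank. As in \cite{CR24}, we may append any word of $\{0,1\}^{n-n_0}$ to the tape. The word is never read, and different words give different cycles.
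\end{proof}

Points of $M$ are presented to programs through an embedding in Euclidean space or through finitely many charts. This presentation is fixed in advance. For $\TT^2$ we use the chart $[0,1)^2$. A \BSSC{} machine is a Blum--Shub--Smale machine whose finitely many constants are computable reals.

\begin{definition}[\cite{CR24}]
A \textbf{robust CDS} is a tuple $(f,\E,\D,\tau,\T)$, where $f:M\to M$, and where $\E:S\to M$, $\D:M\rightharpoonup S$ and $\tau:\operatorname{dom}\D\to\Z_{\ge0}$ are computed by \BSSC{} machines, such that for all $s\in S$:
\begin{enumerate}
\item $C_s=\D^{-1}(s)$ is the closure of its interior, and $\E(s)\in\Int C_s$;
\item $\tau$ is constant on each connected component of $C_s$;
\item $f^{\tau(x)}(x)\in C_{\T(s)}$ for all $x\in C_s$.
\end{enumerate}
The encoder on $s$ and the decoder on $C_s$ run in time $O(t(|s|))$, and $\tau$ is evaluated on $C_s$ in a time bounded by a computable function of $|s|$.
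\end{definition}

It is useful to separate the data that do not involve $f$.

\begin{definition}
A \textbf{scheme} $\sigma$ for $\T$ is a family $(C_s)_{s\in S}$ of pairwise disjoint closed subsets of $M$ with nonempty interior, called \textbf{cells}, together with a function $\tau:\bigcup_sC_s\to\Z_{\ge0}$ that is constant on each component of each cell. A map $f$ \textbf{realizes} $\sigma$ if it satisfies condition 3 above. The scheme is \textbf{admissible} if it comes from some robust CDS.
\end{definition}

We write $R(\sigma)$ for the set of maps that realize $\sigma$, within whichever space of maps is under discussion.

\begin{lemma}\label{lem:count}
There are countably many admissible schemes. For every scheme $\sigma$, the set $R(\sigma)$ is closed in the $C^0$ topology.
\end{lemma}

\begin{proof}
There are countably many computable reals, hence countably many \BSSC{} machines, and there are countably many Turing machines. For fixed $x\in C_s$, the point $f^{\tau(x)}(x)$ depends continuously on $f$, and $C_{\T(s)}$ is closed.
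\end{proof}

\subsection{Results from dynamical systems}

The proofs of Theorems \ref{thm:A} and \ref{thm:C} use no outside results from dynamics. For Theorem \ref{thm:D}(a) we use the Kupka--Smale theorem: on a closed manifold, for $1\le r\le\infty$, all periodic points of a generic $C^r$ diffeomorphism are hyperbolic \cite[Chapter 7]{KH95}. The examples use the following three results.

\begin{theorem}[Turaev \cite{Tur15}; see also {\cite[Theorem 5.3]{BB21}}]\label{thm:spot}
There is a nonempty open subset of $\Diff^\infty(\TT^2)$ in which a dense set of $f$ have a \emph{periodic spot}. This is an open disk $\Delta$ such that, for some $p\ge1$, the sets $\Delta,\dots,f^{p-1}(\Delta)$ are disjoint and $f^p|_\Delta$ is the identity.
\end{theorem}

\begin{theorem}[{\cite[Theorem A]{BeGH}}]\label{thm:renorm}
Let $G$ be an orientation-preserving smooth diffeomorphism of the closed unit disk $\mathbb B$. Every neighborhood of the identity in $\Diff^\infty(\mathbb B)$ contains a map $g$ such that $g^N\circ\psi=\psi\circ G$ for some $N\ge1$ and some affine embedding $\psi:\mathbb B\to\mathbb B$.
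\end{theorem}

\begin{theorem}[Newhouse \cite{New79}; see {\cite[Chapters 3 and 6]{PT93}}]\label{thm:newhouse}
There is a nonempty open set $\mathcal N\subset\Diff^\infty(\TT^2)$ in which the maps having a quadratic homoclinic tangency of an area-contracting saddle fixed point are dense. A generic unfolding $f_\mu$ of such a tangency has, for every large $k$, a sink of period $k$ at a parameter $\mu_k$, where $\mu_k\to0$.
\end{theorem}

\section{Generic CDSs}

\subsection{Non-universality of generic systems}\label{sec:closed}

An infinite computation visits infinitely many cells, so the points that represent it must accumulate somewhere. A small conjugation can move the orbit near the accumulation point while fixing the initial point. The cells do not move with it.

\begin{proposition}\label{prop:conj}
Let $\sigma$ be a scheme for a machine with an infinite orbit, and let $f$ be a continuous map realizing $\sigma$. Suppose that either $f(M)$ or the closure of $\bigcup_sC_s$ is disjoint from $\partial M$. Then there are smooth diffeomorphisms $h$, arbitrarily $C^\infty$-close to the identity, such that $hfh^{-1}$ does not realize $\sigma$.
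\end{proposition}

\begin{proof}
Let $s_n=\T^n(s_0)$, $n\ge0$, be pairwise distinct. Choose $x_0\in\Int C_{s_0}$ and set $x_{n+1}=f^{\tau(x_n)}(x_n)$, so that $x_n\in C_{s_n}$. Let $z$ be the limit of a subsequence of $(x_n)$. By hypothesis $z\notin\partial M$. Also $z\ne x_0$, because $x_n\notin C_{s_0}$ for $n\ge1$.

Take a coordinate ball around $z$ that avoids $x_0$ and $\partial M$. Let $\beta$ be a bump function supported in this ball and equal to $1$ near $z$. For small $v\in\R^{\dim M}$, the formula
\[
h_v(y)=y+\beta(y)v
\]
defines a smooth diffeomorphism of $M$ that fixes $x_0$. Suppose that, for some $\varepsilon>0$, the map $f_v=h_vfh_v^{-1}$ realizes $\sigma$ whenever $|v|\le\varepsilon$. We claim that
\begin{equation}\label{eq:balls}
\{h_v(x_n):|v|\le\varepsilon\}\subset C_{s_n}\qquad\text{for all }n\ge0.
\end{equation}
This holds for $n=0$. Assume it for $n$. The set on the left is connected and contains $x_n$, so $\tau$ takes the value $\tau(x_n)$ on all of it. Therefore
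\[
h_v(x_{n+1})=f_v^{\tau(x_n)}(h_v(x_n))=f_v^{\tau(h_v(x_n))}(h_v(x_n))\in C_{s_{n+1}},
\]
which proves \eqref{eq:balls}.

Now choose $n\ne n'$ with $x_n$ and $x_{n'}$ so close to $z$ that $\beta(x_n)=1$ and $v=x_{n'}-x_n$ has norm at most $\varepsilon$. Then $x_{n'}=h_v(x_n)$ lies in both $C_{s_{n'}}$ and $C_{s_n}$. These cells are disjoint, so we have a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Let $X$ be $\Diff^r(M)$ with $M$ closed, or $C^r(M,M)$. The maps whose image avoids $\partial M$ are dense in $X$. This is trivial if $M$ is closed, and otherwise we compose with the short-time flow of an inward-pointing vector field. Moreover, for $f\in X$ the conjugates $hfh^{-1}$ lie in $X$ and converge to $f$ as $h$ tends to the identity.

Let $\sigma$ be an admissible scheme for a machine with an infinite orbit. By Proposition \ref{prop:conj}, the set $R(\sigma)$ has empty interior in $X$. By Lemma \ref{lem:count} it is closed, and there are only countably many such $\sigma$. Hence a generic $f$ realizes none of them. Universal machines have infinite orbits by Lemma \ref{lem:univ}(a).
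\end{proof}

\begin{remark}
On a closed manifold, the proof shows that the universal maps are meagre in every set of continuous maps that is invariant under smooth conjugation, with any $C^r$ topology that the set carries. It is also insensitive to the definition of a universal machine, since every machine with an undecidable halting problem has an infinite orbit.
\end{remark}

\subsection{A locally dense set of Turing-universal CDSs}\label{sec:dense}

We first realize an arbitrary machine by a diffeomorphism of the disk. The machine need not be reversible, so the diffeomorphism has to retain information that the machine erases. We store this information beyond the end of the tape, where the decoder does not look.

\begin{lemma}\label{lem:disk}
For every Turing machine $\T$ there is a robust CDS $(G,\E,\D,\tau,\T)$ in which $G$ is an orientation-preserving smooth diffeomorphism of $\mathbb B$, all constants are rational, $t(n)=O(n)$, and $\tau(x)=O(|\D(x)|)$.
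\end{lemma}

\begin{proof}
Write a configuration as $\#u[q]v\#$. Here $q$ is the state, $u$ and $v$ are words over $\Gamma\cup\{\sqcup\}$, and the head scans the first letter of $v\#$. The end marker $\#$ is read as a blank, and the blank $\sqcup$ is written out only when the head has stepped off the left end. One step of $\T$ replaces the three symbols $b[q]a$ by a word $\alpha_i[q_i]\beta_i$ that depends only on the triple $i=(b,q,a)$.

Add to the alphabet a marker $*$ and one letter for each triple $i$. Add control states $L_i$ and $R_q$. Consider the following finite set of rules, where $e$ ranges over $\Gamma\cup\{\sqcup\}$:
\begin{gather*}
b[q]a\to\alpha_i[L_i]{*}\beta_i,\qquad
e[L_i]\to[L_i]e,\qquad
\#[L_i]\to i\#[R_{q_i}],\\
[R_q]e\to e[R_q],\qquad
[R_q]{*}\to[q].
\end{gather*}
These rules perform one step of $\T$, mark the head position, walk to the left end, record $i$ behind the end marker, and return. If $\T$ sends $\#u[q]v\#$ to $\#u'[q']v'\#$, then exactly $2|u'|+3$ applications of the rules turn the first word into $i\#u'[q']v'\#$.

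Any two distinct rules have incompatible left sides: they differ in the control state, or in a letter at the same position relative to it. The same is true of the right sides. Indeed, those with state $L_i$ are distinguished by the first letter on the right. Those with state $R_q$ are distinguished by the first or second letter on the left. Only one has state $q$.

For each letter $e$ of the enlarged alphabet, choose an increasing rational affine contraction $A_e:[0,1]\to[0,1]$, in such a way that the images are disjoint. Put $A_{e_1\cdots e_k}=A_{e_1}\circ\dots\circ A_{e_k}$. To the control states assign disjoint squares in $\Int\mathbb B$, each identified with $[0,1]^2$ by a rational scaling and translation. For a word $\lambda=z[p]z'$, let $\Phi_\lambda$ be the map $A_{\bar z}\times A_{z'}$ from $[0,1]^2$ into the square of $p$, where $\bar z$ is $z$ reversed. Let $\langle\lambda\rangle$ be the image of $\Phi_\lambda$.

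A rule $\lambda\to\mu$ defines an orientation-preserving affine map $\Phi_\mu\Phi_\lambda^{-1}:\langle\lambda\rangle\to\langle\mu\rangle$. It carries $\langle z\lambda z'\rangle$ onto $\langle z\mu z'\rangle$ for all words $z,z'$. By incompatibility, these finitely many maps have disjoint domains and disjoint images. After enlarging the rectangles slightly to smooth disks, the disk theorem \cite[Chapter 8]{Hir76} extends them to an orientation-preserving diffeomorphism $G$ of $\mathbb B$.

For $s=\#u[q]v\#$ put $C_s=\langle s\rangle$, and let $\tau=2|u'|+3$ on $C_s$. The end markers make these rectangles pairwise disjoint, and
\[
G^\tau(C_s)=\langle i\#u'[q']v'\#\rangle\subset C_{\T(s)}.
\]
The encoder outputs the center of $C_s$. The decoder finds the square containing its input. It then reads off letters from each coordinate, by inverting the maps $A_e$, until it meets $\#$. Both run in linear time, as does the evaluation of $\tau$.
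\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Theorem \ref{thm:spot}, it suffices to approximate a map $f$ that has a periodic spot $\Delta$, of period $p$ say. We may shrink $\Delta$ so that it lies in $(0,1)^2$. Fix an affine embedding $\alpha:3\mathbb B\to\Delta$.

Take $G$ from Lemma \ref{lem:disk} for a universal machine, and take $g,N,\psi$ from Theorem \ref{thm:renorm}. Using a continuous extension operator \cite{See64} and a cutoff, extend $g$ to a diffeomorphism of $\R^2$ supported in $2\mathbb B$. The extension is as close to the identity as we wish. Choose an affine map $\alpha'$ close to $\alpha$ such that $\alpha'\psi$ has rational coefficients. Then $g'=\alpha'g\alpha'^{-1}$ is supported in $\Delta$ and close to the identity, so $f'=f\circ g'$ is close to $f$.

On $\Delta$ we have $(f')^p=g'$, and therefore $(f')^{pN}\circ\alpha'\psi=\alpha'\psi\circ G$. Transporting the cells by the rational affine map $\alpha'\psi$ and multiplying the slowdown by $pN$ gives the required CDS for $f'$.
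\end{proof}

\subsection{Slowdown bounds on manifolds with boundary}\label{sec:boundary}

An infinite orbit is no obstruction when the cells accumulate on an invariant boundary.

\begin{example}\label{ex:plus}
Consider the open set of diffeomorphisms $f$ of $[0,1]$ with $\frac14<f'<\frac12$ on $[0,\frac12]$. On $(0,\frac12]$, each iterate increases $-\log_2x$ by an amount between $1$ and $2$. Put
\[
C_n=\{x:4^n\le-\log_2x\le3\cdot4^n\},\qquad\tau|_{C_n}=4^{n+1}.
\]
Then $f^\tau(C_n)\subset C_{n+1}$. So all of these maps robustly simulate the unary counter $n\mapsto n+1$, with one and the same decoder.
\end{example}

We use cycles instead. By Lemma \ref{lem:univ}(b), a universal machine has exponentially many of them. We show that a scheme realized by an open set has room for only linearly many, in terms of the slowdown.

\begin{proposition}\label{prop:cycles}
Let $\partial M\neq\emptyset$ and $1\le r\le\infty$. Suppose that every member of a nonempty open set $\U\subset\Diff^r(M)$ realizes the scheme $\sigma$. Then there are $\ell$ and $C$ such that, for every $\theta\ge1$, at most $C\theta$ cycles of period greater than $\ell$ satisfy $\tau\le\theta$ on all of their cells.
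\end{proposition}

The proof works in a metric that turns a collar of the boundary into an infinite cylinder. We show that each cycle occupies a ball of a fixed radius, and that this ball lies at depth $O(\theta)$ in the cylinder.

Fix a smooth $f\in\U$ and a collar $\partial M\times[0,2)$ with coordinates $(y,w)$. The \emph{depth} of an interior point is $u=-\log w$ if $w\le1$, and is $0$ elsewhere. Fix a Riemannian metric on $\partial M$. Give $M^\circ=M\setminus\partial M$ a Riemannian metric that is the product metric in the coordinates $(y,u)$ where $u>0$.

Let $H$ be the set of smooth diffeomorphisms that can be joined to the identity by a path $h_t$ with $h_tfh_t^{-1}\in\U$ for all $t$. There is $c\in(0,1)$ such that, for both $N=\partial M$ and $N=M^\circ$,
\begin{equation}\label{eq:move}
x,x'\in N,\quad d_N(x,x')<c\quad\Longrightarrow\quad x'=h(x)\text{ for some }h\in H.
\end{equation}
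On the compact set $\{u\le2\}$ this follows by using local translations in finitely many charts. For deeper points and for boundary points, use diffeomorphisms that equal $(y,w)\mapsto(\psi(y),\lambda w)$ on $\{w\le1\}$ and are cut off further out, with $\psi$ near the identity and $\lambda$ near $1$. Such a map shifts the depth by $-\log\lambda$, so $c$ does not depend on the depth.

\begin{lemma}\label{lem:fat}
Let $K$ be the union of the cells of a cycle of period at least $2$, and suppose that $\tau$ is bounded on $K$. Put $N=\partial M$ if $K$ meets $\partial M$, and $N=M^\circ$ otherwise. Then there is a nonempty compact set $A\subset K\cap N$ with $f^\tau(A)=A$, such that the open $c$-ball in $N$ around each $a\in A$ lies in the cell containing $a$.
\end{lemma}

\begin{proof}
The set $K\cap N$ is compact and nonempty, and $F=f^\tau$ maps it into itself. Let $O$ be the union, over $s$ in the cycle, of the interiors of $C_s\cap N$ relative to $N$. The function $\tau$ is locally constant on $O$. We first show that
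\begin{equation}\label{eq:interior}
\text{if $x\in C_s\cap N$ and $g^j(x)\in C_{\T(s)}$ for all $g\in\U$, then $g^j(x)\in O$ for all $g\in\U$.}
\end{equation}
Indeed, $x'=g^j(x)$ differs from $x$ because $\T(s)\ne s$. So every point of $N$ close to $x'$ has the form $k(x')$, where $k$ is a smooth diffeomorphism that fixes $x$ and satisfies $kgk^{-1}\in\U$. Then $k(x')=(kgk^{-1})^j(x)\in C_{\T(s)}$, as required.

The hypothesis of \eqref{eq:interior} holds for $j=\tau(x)$. Since cells are closed, it also holds when $x$ is a limit of points of $C_s\cap N$ at which $\tau=j$. As $\tau$ takes finitely many values on $K$, the closure $K'$ of $F(K\cap N)$ therefore lies in $O$. Thus $F$ is a continuous map of the compact set $K'$ into itself. The set $A=\bigcap_{i\ge0}F^i(K')$ is nonempty and compact, and $F(A)=A$.

Let $(h_t)_{0\le t\le1}$ be a path as in the definition of $H$, with $h_0$ the identity. Let $I$ be the set of $t$ such that $h_{t'}(A)\subset K$ for all $t'\le t$. This is a closed interval containing $0$. For $t\in I$ and $a\in A$, the points $a$ and $h_t(a)$ lie in the same component of the same cell, so $\tau(h_t(a))=\tau(a)$. With $g=h_tfh_t^{-1}$, we get from \eqref{eq:interior} that
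\[
h_t(F(a))=g^{\tau(h_t(a))}(h_t(a))\in O.
\]
Since $F(A)=A$, the compact set $h_t(A)$ lies in the open subset $O$ of $N$. Hence $I$ is open in $[0,1]$, and so $I=[0,1]$. We conclude that $h(a)$ lies in the cell of $a$ for all $h\in H$ and $a\in A$. Now apply \eqref{eq:move}.
\end{proof}

Choose $\ell\ge1$ such that among any $\ell+1$ points of $\partial M$, some two are at distance less than $c/2$.

\begin{lemma}\label{lem:depth}
There is a constant $\Lambda$ with the following property. In Lemma \ref{lem:fat}, suppose that the period exceeds $\ell$, that $N=M^\circ$, and that $\tau\le\theta$ on $K$. Then every point of $A$ has depth at most $\Lambda\theta$.
\end{lemma}

\begin{proof}
Let $\xi_t$ be the flow of a smooth vector field on $M$ that equals $\partial_u=-w\,\partial_w$ on $\{w\le1\}$. Choose $\eta>0$ such that $g_t=\xi_t\circ f\in\U$ for $0\le t\le\eta$.

Since $f$ is a smooth diffeomorphism, near the boundary it has the form
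\[
f(y,w)=\big(f_0(y)+O(w),\ e^{-\varphi(y)}w+O(w^2)\big)
\]
with $f_0$ and $\varphi$ smooth. In the coordinates $(y,u)$, the map $g_t$ is therefore within $O(e^{-u})$ of the skew product
\[
\hat g_t(y,u)=(f_0(y),\,u+\varphi(y)+t).
\]
The maps $\hat g_t$ are uniformly Lipschitz, they change $u$ by a bounded amount, and $\hat g_t^{\,j}=\hat g_0^{\,j}+(0,jt)$. Start from a point of depth $u_0$. The error made at the $i$th iterate is at most $e^{O(i+1)-u_0}$, and later iterates amplify it at most exponentially. So there is $B\ge1$ such that, whenever $a$ has depth $u_0\ge B(j+1)$ and $0\le t\le\eta$, each of the first $j$ iterates of $g_t$ changes the depth by at most $B$, and
\begin{equation}\label{eq:drift}
d\big(g_t^j(a),\,f^j(a)+(0,jt)\big)\le e^{B(j+1)-u_0}.
\end{equation}

Put $\Lambda_0=B\ell/\eta+\ell+1$ and $\Lambda=B(\Lambda_0+1)+\log(2/c)$. Suppose that $a_0\in A$ has depth $u_0>\Lambda\theta$. Then \eqref{eq:drift} applies to $a_0$ for all $j\le\Lambda_0\theta$, and its right side is less than $c/2$.

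Write $a_i=(f^\tau)^i(a_0)=f^{m_i}(a_0)\in A\cap C_{s_i}$, where $m_0=0$ and $1\le m_{i+1}-m_i=\tau(a_i)\le\theta$. We have
\begin{equation}\label{eq:follow}
g_t^{m_i}(a_0)\in C_{s_i}\qquad\text{for all $i\ge0$ and $0\le t\le\eta$.}
\end{equation}
Indeed, if this holds for $i$, then $\tau$ is constant along the path $t\mapsto g_t^{m_i}(a_0)$. Since $g_t$ realizes $\sigma$, it then holds for $i+1$.

Let $k$ be the first index with $m_k\ge B\ell\theta/\eta$. Then $m_{k+\ell}\le\Lambda_0\theta$. The points $a_k,\dots,a_{k+\ell}$ lie in distinct cells. Two of them, say $a_i$ and $a_j$, have $y$-coordinates at distance less than $c/2$. Label them so that $u(a_i)\le u(a_j)$. Their depths differ by at most $B\ell\theta$, so
\[
t=\frac{u(a_j)-u(a_i)}{m_i}\in[0,\eta].
\]
By \eqref{eq:drift}, the point $g_t^{m_i}(a_0)$ is at distance less than $c$ from $a_j$. It lies in $C_{s_j}$ by Lemma \ref{lem:fat} and in $C_{s_i}$ by \eqref{eq:follow}. This is a contradiction.
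\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cycles}]
For each cycle in question, choose a point of its set $A$. Different cycles have disjoint cells. So by Lemma \ref{lem:fat}, the points chosen in $\partial M$ are $c$-separated, and so are the points chosen in $M^\circ$. There are $O(1)$ points of the first kind. By Lemma \ref{lem:depth}, those of the second kind lie in $\{u\le\Lambda\theta\}$, where a $c$-separated set has $O(\theta)$ points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The boundary of a closed set is nowhere dense. By Lemma \ref{lem:count}, a generic $f$ therefore lies in the interior of $R(\sigma)$ for every admissible $\sigma$ that it realizes. Suppose that such a $\sigma$ is a scheme for a universal machine. Property 1 follows from Proposition \ref{prop:conj} and Lemma \ref{lem:univ}(a). Let $\theta(n)$ be the supremum in property 2. Lemma \ref{lem:univ}(b) and Proposition \ref{prop:cycles} give $2^{n-n_0}\le C\theta(n)$ for all $n\ge n_0$.
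\end{proof}

\subsection{Decoders with arbitrary real constants}\label{sec:real}

We now allow uncountably many decoders. As usual for Blum--Shub--Smale machines, a step of a program performs at most one arithmetic operation or sign test.

\subsubsection{Non-universality in linear time}

Let $M$ be closed of dimension $d$, with a fixed Riemannian metric. By \emph{bounded Lipschitz charts} we mean that points of $M$ are presented through a Lipschitz surjection $\chi:Q\to M$, where $Q\subset\R^d$ is bounded. Finitely many Lipschitz charts with bounded domains give such a map when the domains are placed apart from one another.

Fix a universal machine $\T$, a program $\Pi$ with unspecified constants $a\in\R^k$, and an integer $b$. There are countably many choices of $(\T,\Pi,b)$. For $n\ge n_0$, use Lemma \ref{lem:univ}(b) to fix a set $\mathcal G_n$ of $2^{n-n_0}$ cycles of period at least $2$, consisting of configurations of length $n$. The next lemma takes the place of countability. It says that at the relevant resolution, the program has only exponentially many behaviors.

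\begin{lemma}\label{lem:cover}
There are integers $B_1,B_2$ such that, for all large $n$ and $\delta=2^{-B_1n}$, there is a family $\mathcal Z_n$ of at most $2^{B_2n}$ subsets of $M$ with the following properties.
\begin{enumerate}
\item Each $Z\in\mathcal Z_n$ is a union of $O(2^{-n}\delta^{-d})$ closed balls of radius $O(\delta)$.
\item Suppose that $\Pi$ with constants $a$ computes a decoder that takes at most $bn$ steps on outputs of length $n$. Then for at least half of the cycles in $\mathcal G_n$, the union of the cells of the cycle lies in a member of $\mathcal Z_n$.
\end{enumerate}
\end{lemma}

The proof is in Appendix \ref{app}. Fix an integer $L>dB_1+B_2$. Say that $f$ is \emph{$(\rho,J)$-caught at level $n$} if there are $x\in M$, $Z\in\mathcal Z_n$ and times $0\le j_1<\dots<j_L\le J$ such that the points $f^{j_i}(x)$ lie in $Z$ and are pairwise at distance at least $\rho$.

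\begin{lemma}\label{lem:avoid}
For all $\rho>0$, $J$ and large $n_1$, the set $E$ of $f\in\Diff^r(M)$ that are $(\rho,J)$-caught at every level $n\ge n_1$ is closed and nowhere dense.
\end{lemma}

\begin{proof}
The set is closed because $M$ is compact and each $\mathcal Z_n$ is a finite family of closed sets. Suppose that $f$ is an interior point of $E$.

Let $\Xi\subset M^L$ be the compact set of tuples whose entries are pairwise at distance at least $\rho/4$. Choose smooth vector fields $X_1,\dots,X_p$ on $M$ such that the vectors $(X_i(x_1),\dots,X_i(x_L))$ span the tangent space of $M^L$ at every point of $\Xi$. Let $h_v$ be the time-one map of $\sum_iv_iX_i$. For a small enough ball $V\subset\R^p$ around $0$, the following hold.
\begin{itemize}
\item For $v\in V$, we have $h_vfh_v^{-1}\in E$, and $h_v$ moves each point by at most $\rho/4$.
\item There is $C$ such that, for every $(x_1,\dots,x_L)\in\Xi$ and every Borel set $W\subset M$,
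\begin{equation}\label{eq:subm}
\operatorname{Leb}\{v\in V:h_v(x_1),\dots,h_v(x_L)\in W\}\le C\operatorname{vol}(W)^L.
\end{equation}
\end{itemize}
The second property holds because $v\mapsto(h_v(x_1),\dots,h_v(x_L))$ is a submersion at $v=0$, uniformly over the compact set $\Xi$.

Let $n$ be large and $v\in V$. Since $h_vfh_v^{-1}$ is caught at level $n$, there are $x$, $Z$ and times $j_i\le J$ such that the points $h_v(f^{j_i}(x))$ lie in $Z$ and the points $f^{j_i}(x)$ are $\rho/2$-separated. Replace $x$ by the nearest point in a fixed $\delta$-net of $M$ with $O(\delta^{-d})$ points. Since $J$ is fixed, this moves all the points just mentioned by $O(\delta)$. The tuple $(f^{j_i}(x))_i$ now lies in $\Xi$, and $h_v$ sends its entries into an $O(\delta)$-neighborhood of $Z$. This neighborhood has volume $O(2^{-n})$.

Sum \eqref{eq:subm} over the points of the net, the members of $\mathcal Z_n$, and the boundedly many choices of times. We get
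\[
\operatorname{Leb}(V)=O\big(2^{dB_1n}\,2^{B_2n}\,2^{-Ln}\big).
\]
The right side tends to $0$, which is a contradiction.
\end{proof}

\begin{lemma}\label{lem:separate}
Suppose that all periodic points of $f$ are hyperbolic, and let $\theta\ge1$ be an integer. There are $\rho>0$ and a finite set $P$ with the following property. Let $K$ be a nonempty closed set disjoint from $P$, and let $F=f^\tau$ map $K$ into itself, where $1\le\tau\le\theta$. Then for some $x\in K$, the points $x,F(x),\dots,F^{L-1}(x)$ are pairwise at distance at least $\rho$.
\end{lemma}

\begin{proof}
Let $P$ be the set of periodic points of period at most $L\theta$. By hyperbolicity, $P$ is finite, and it has a neighborhood $W$ such that every forward orbit contained in $W$ converges to $P$. By compactness there is $\rho>0$ such that, if two of $x,f(x),\dots,f^{L\theta}(x)$ are at distance less than $\rho$, then $x,f(x),\dots,f^\theta(x)\in W$.

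If the conclusion failed, this would apply to every $x\in K$. The entire forward $f$-orbit of a point of $K$ would then stay in $W$ and converge to $P$. Since $K$ is closed and contains a subsequence of this orbit, it would meet $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(a)]
A generic $f$ has only hyperbolic periodic points. It also avoids the sets of Lemma \ref{lem:avoid} for all of the countably many choices of $\T,\Pi,b,J,n_1$ and rational $\rho$. Suppose that such an $f$ belongs to a robustly Turing-universal CDS with $t(n)=O(n)$ and $\tau\le\theta$. Take the corresponding $(\T,\Pi,b)$, and take $P$ and a rational $\rho$ from Lemma \ref{lem:separate}.

At most $|P|$ cycles have a cell that meets $P$. So by Lemma \ref{lem:cover}, for every large $n$ there is a cycle in $\mathcal G_n$ whose cells avoid $P$ and lie in a single member of $\mathcal Z_n$. On these cells $\tau\ge1$, because the period is at least $2$. By Lemma \ref{lem:separate}, the map $f$ is $(\rho,L\theta)$-caught at every large level. This contradicts the choice of $f$.
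\end{proof}

\subsubsection{Generic universality with slow decoders}

Given enough time, a decoder can look up its cells in a table stored in one real number. The dynamics then only has to supply a sink for each cycle of the machine.

\begin{proposition}\label{prop:oracle}
Suppose that $f\in\Diff^1(\TT^2)$ has, for every $\ell\ge1$, a sink whose period is divisible by $\ell$. Then for every Turing machine $\T$, the map $f$ belongs to a robust CDS for $\T$ with $\tau=1$ and one real constant.
\end{proposition}

\begin{proof}
Call a nonempty finite union of closed rational squares a \emph{block}. Every nonempty compact subset of an open set lies in the interior of a block contained in that open set.

Applying the hypothesis to multiples of $\ell$ gives infinitely many sinks for each $\ell$. So we may assign distinct sink orbits to the cycles of $\T$, including its fixed points, in such a way that the period of each cycle divides that of its sink. We keep one more sink orbit in reserve.

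For each of these sinks, of period $p$ say, choose small disjoint blocks $Y_i$, $i\in\Z/p$, around the points of its orbit and inside its basin, with $f(Y_i)\subset\Int Y_{i+1}$. Put
\[
Y=\bigcup_iY_i,\qquad V_i=\Int Y_i\setminus f(Y),\qquad V=\bigcup_iV_i.
\]
Each $V_i$ is open and nonempty. Since $f(Y)\subset Y$, the sets $f^j(V)$, $j\in\Z$, are pairwise disjoint, and those with $j<0$ are disjoint from $Y$. If the sink is assigned to the cycle $c_0,\dots,c_{\ell-1}$, give $Y_i$ the label $c_{i\bmod\ell}$. The blocks $Y_i$ of the reserved sink receive no label.

For the non-periodic configurations $s$, we now choose pairwise disjoint nonempty open sets $W_s$, together with blocks $X_{s,j}$.
\begin{itemize}
\item Suppose that $s$ first reaches a cycle after $m$ steps, at $c_i$. Take $W_s$ inside the set $V_i$ of that cycle's sink. Choose blocks $X_{s,j}\subset f^{j-m}(W_s)$ for $0\le j<m$, each containing the image of the previous one. The image of the last one lies in $Y_i$.
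\item Suppose that $s$ has an infinite orbit. Take $W_s$ inside the set $V$ of the reserved sink. Choose blocks $X_{s,j}\subset f^j(W_s)$ for $j\ge0$, each containing the image of the previous one.
\end{itemize}
Give $X_{s,j}$ the label $\T^j(s)$. The labelled blocks are pairwise disjoint, and $f$ maps each block with label $s'$ into a block with label $\T(s')$.

Every configuration $s'$ labels at least one block. It labels only finitely many, because $\T^j(s)=s'$ forces $|s|\le|s'|$, and because for fixed $s$ the labels of the $X_{s,j}$ are distinct. Let $C_{s'}$ be the union of these blocks. It is the closure of its interior, and $f(C_{s'})\subset C_{\T(s')}$.

List all the squares of the labelled blocks, with their labels, as one infinite binary string. Store the string in the base $4$ expansion of a real number, using the digits $1$ and $2$. A program with this constant can read the list digit by digit. The decoder searches the list for a square containing its input and returns the label. The encoder returns the center of the first square with the given label. Only finitely many squares have labels of length at most $n$, so both running times are bounded by some function $t(n)$.
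\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:D}(b)]
Sinks persist under perturbation. By Theorem \ref{thm:newhouse}, the maps with a sink of period divisible by $\ell$ are therefore open and dense in $\mathcal N$. So a generic $f\in\mathcal N$ satisfies the hypothesis of Proposition \ref{prop:oracle}.
\end{proof}

\section{Open Problems}

\paragraph{Exponential slowdown near a boundary.}
Lemma \ref{lem:depth} needs the orbit to remain deep in the collar for several steps of the machine. With exponential slowdown, one step may involve many excursions into the interior. We do not know how to control the effect of a $C^\infty$-small perturbation on such an orbit.

\begin{problem}
Can an open set of diffeomorphisms of a manifold with boundary realize a single admissible scheme for a universal machine? A negative answer would complete the proof of Conjecture \ref{conj}.
\end{problem}

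\paragraph{Intermediate running times.}
The two parts of Theorem \ref{thm:D} leave a wide gap.

\begin{problem}
Does Theorem \ref{thm:D}(a) hold when $t$ and $\tau$ are bounded by polynomials in the length of the configuration?
\end{problem}

\paragraph{Changes of coordinates.}
As in \cite{CR24}, the coordinates on $M$ are fixed before $f$ is chosen. Proposition \ref{prop:conj} exploits the dependence of a simulation on these coordinates.

\begin{problem}
Is it true that a generic diffeomorphism of a closed manifold is not even smoothly conjugate to a robustly Turing-universal one?
\end{problem}

\appendix

\section{Proof of the covering lemma}\label{app}

We use three facts from real algebraic geometry. In each of them the number of variables is fixed, and the implied constants depend only on that number.
\begin{enumerate}
\item A family of $m$ polynomials of degree at most $\Delta$ realizes at most $(2m\Delta)^{O(1)}$ sign patterns \cite[Chapter 7]{BPR06}.
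\item If a set is defined by sign conditions on such a family, then its image under a coordinate projection is defined by sign conditions on $(2m\Delta)^{O(1)}$ polynomials of degree $(2\Delta)^{O(1)}$ \cite[Chapter 14]{BPR06}.
\item Let $Z$ be the set of zeros in the unit cube of a nonzero polynomial of degree at most $\Delta$. If $\Delta\delta\le1$, then the $\delta$-neighborhood of $Z$ has volume $O(\Delta\delta)$ \cite{Won93}.
\end{enumerate}

\begin{proof}[Proof of Lemma \ref{lem:cover}]
After an affine change of coordinates, $Q\subset[0,1]^d$. For $\gamma\in\mathcal G_n$, let $Y_\gamma$ be the set of $(x,a)\in[0,1]^d\times\R^k$ such that $\Pi$, with input $x$ and constants $a$, outputs a configuration of $\gamma$ within $bn$ steps. The computation tree of this depth has $2^{O(n)}$ nodes. The quantities at each node are rational functions of $(x,a)$ of degree $2^{O(n)}$. So $Y_\gamma$ is defined by sign conditions on $2^{O(n)}$ polynomials of degree $2^{O(n)}$.

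Fix $a$. The slices $Y_{\gamma,a}\subset[0,1]^d$ are pairwise disjoint, so at least half of them have volume at most $2^{n_0+1-n}$. The boundary of $Y_{\gamma,a}$ lies in the zero set of the product of those defining polynomials that do not vanish identically in $x$. This product has degree at most $\Delta=2^{O(n)}$, uniformly in $a$ and $\gamma$. Choose $B_1$ so that $\delta=2^{-B_1n}$ satisfies $\sqrt d\,\Delta\delta\le2^{-n}$.

Divide $[0,1]^d$ into closed cubes of side $\delta$. A cube that meets $Y_{\gamma,a}$ either lies inside it or meets its boundary. By fact 3, each of the slices of small volume therefore meets at most $C2^{-n}\delta^{-d}$ cubes, where $C$ is independent of $a$, $\gamma$ and $n$.

Now let $a$ vary. By fact 2, the condition that a given cube meets $Y_{\gamma,a}$ is decided by the signs of $2^{O(n)}$ polynomials in $a$ of degree $2^{O(n)}$. There are $2^{O(n)}$ cubes and $2^{O(n)}$ cycles. By fact 1, only $2^{O(n)}$ collections of cubes arise as the collection of cubes meeting some $Y_{\gamma,a}$.

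Keep the collections with at most $C2^{-n}\delta^{-d}$ members. In each of them, replace every cube $q$ that meets $Q$ by a closed ball of radius $O(\delta)$ containing $\chi(q\cap Q)$, and take the union of these balls. The resulting sets form $\mathcal Z_n$. If $a$ is as in property 2 of the lemma, then the cells of $\gamma$ lie in $\chi(Y_{\gamma,a}\cap Q)$, and so that property holds.
\end{proof}

\end{document}
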